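\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sign}{sign}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\UU}{\mathbb{U}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqdistr}{\stackrel{d}{=}}
\newcommand{\tow}{\overset{w}{\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

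\begin{document}

\title[Face counts of random cones]{Face Counts of Random Polyhedral Cones:\\
A Short Proof via Arcs on a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the cone generated by $d+k$ independent uniform unit vectors in
$\R^d$. Kabluchko showed that, for fixed $k$ and $q$ and $d\to\infty$, the
number of its faces of codimension $q$ fluctuates like a weighted sum of
independent chi-squared variables. We give a short proof of this theorem,
including the explicit weights and the asymptotics of the variance.

The geometric core is the probability that two given unit vectors, together
with several random ones, positively span $\R^k$. It is the probability that
two arcs of a circle meet, so it is an affine function of the angle between
the given vectors. This observation removes conic intrinsic volumes and the
conic kinematic formula from the proof. The limit then follows from the
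ordinary central limit theorem, and the weights from moments of Gaussian
vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Random cones and their faces}
For $n,d\in\N$, write $\cW_{n,d}:=\pos(U_1,\ldots,U_n)$ for the positive hull
of $n$ independent uniform points of the unit sphere $\bS^{d-1}$. According to
Wendel~\cite{wendel},
\begin{equation}\label{eq:wendel}
p(n,d):=\P[\cW_{n,d}=\R^d]=\frac1{2^{n-1}}\sum_{\ell=d}^{n-1}\binom{n-1}{\ell},
\end{equation}
the probability of at least $d$ heads in $n-1$ tosses of a fair coin. Let
$f_\ell(\cW_{n,d})$ count the faces of dimension $\ell$. Mean face counts of
this cone and its relatives were computed by Cover and
Efron~\cite{cover_efron}, Donoho and Tanner~\cite{donoho_tanner}, and Hug and
Schneider~\cite{hug_schneider}.

\subsection{Main result}
Kabluchko~\cite[Theorem~6.1]{kabluchko} determined the fluctuations around the
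mean when $k,q\in\N$ are fixed and $d\to\infty$:
\[
d\left(\frac{f_{d-q}(\cW_{d+k,d})}{\binom{d+k}{d-q}}-p(k+q,k)\right)
\tow
\frac{\binom{k+q}{2}\binom{k+q-2}{k-1}}{2^{k+q-1}}\,(1-Q_k),
\]
with $Q_k$ an explicit series of independent chi-squared variables. The purpose
of this note is to give a simpler proof. The full statement is
Theorem~\ref{theo:main} below. In Section~\ref{sec:gale} we also give a short
proof of the duality coupling \cite[Theorem~2.8]{kabluchko} on which it rests.
No result of~\cite{kabluchko} is assumed. Beyond elementary probability and
convexity, we use only~\eqref{eq:wendel} and two textbook facts about
spherical harmonics, stated in Section~\ref{subsec:weights}.

\subsection{Technique: arcs on a circle}
We keep the starting point of~\cite{kabluchko}: Gale duality turns the face
count into a $U$-statistic on $\bS^{k-1}$, whose fluctuations are governed by
the conditional expectation of its kernel given two arguments. The duality
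between faces and positive dependences is classical~\cite{shephard}; for
earlier random versions see Schneider~\cite{schneider} and Frick, Newman and
Pegden~\cite{frick_newman_pegden}. The simplifications are as follows.

\begin{itemize}
\item[(a)] The principal one is Lemma~\ref{lem:arc}. In~\cite{kabluchko}, the
conditional expectation is obtained from the conic kinematic formula and the
expected conic intrinsic volumes of random cones, which in turn require earlier
work on random tessellations and the Klivans--Swartz formula. (That route also
gives conditional expectations of higher order, which the theorem does not
need.) We rotate an arc along a great circle, in the spirit of Buffon's needle
problem. This shows that the answer is affine in the angle, and both
coefficients can be read off from~\eqref{eq:wendel}.

\item[(b)] As in~\cite{kabluchko}, the weights are the squared eigenvalues of
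the kernel $\sign\langle v,u\rangle$. These eigenvalues are classical; see
Rubin~\cite{rubin}. We find them by the standard device of testing on the
harmonic polynomial $(u_1+\mathrm iu_2)^r$, with no Gegenbauer polynomials and
no separate computation for $k=2$. The trigamma function comes from the
recursion in Matsuoka's evaluation of $\zeta(2)$~\cite{matsuoka}, in place of a
tabulated integral.

\item[(c)] No limit theorem or variance formula for $U$-statistics is quoted.
One second-moment bound, an instance of Hoeffding's projection
method~\cite{hoeffding} (see also \cite[Chapter~5]{serfling}), reduces both the
limit law and the variance to those of a sum of squares $T_n$, for all $k\ge1$
at once.
\end{itemize}

The variable $T_n/4$ is known in directional statistics as Ajne's
statistic~\cite{ajne}, whose limit theory goes back to Beran~\cite{beran},
Gin\'e~\cite{gine} and Prentice~\cite{prentice}. We prove what we need about it.

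\subsection{Notation}
We put $[n]:=\{1,\ldots,n\}$ and $I^c:=[n]\setminus I$. The uniform probability
measure on $\bS^{k-1}$ is $\nu_k$. The symbols $\eqdistr$ and $\tow$ stand for
equality and convergence in law. A matrix is \emph{Gaussian} if its entries are
independent and standard normal. Vectors in $\R^k$ are in \emph{general
position} if any $k$ or fewer of them are linearly independent. A nonempty
finite family $(v_j)$ is \emph{positively dependent} if $\sum_jx_jv_j=0$ with
\emph{all} $x_j>0$.

\section{Gale duality for random unit vectors}\label{sec:gale}

\begin{lemma}[Positive dependence]\label{lem:dep}
Vectors $v_1,\ldots,v_m\in\R^k$ in general position are positively dependent if
and only if $\pos(v_1,\ldots,v_m)=\R^k$. In that case every vector of $\R^k$
has the form $\sum_jx_jv_j$ with all $x_j>0$.
\end{lemma}

\begin{proof}
If the positive hull is $\R^k$, then it contains $-\sum_jv_j$, which gives a
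positive dependence. Conversely, a dependent family in general position has
more than $k$ members, so every vector of $\R^k$ is a linear combination of
them. Adding a large multiple of the positive dependence makes all coefficients
positive.
\end{proof}

\begin{theorem}[Duality coupling]\label{theo:coupling}
Let $d,k\in\N$ and $n=d+k$. An i.i.d.\ uniform sample $U_1,\ldots,U_n$ from
$\bS^{d-1}$ and an i.i.d.\ uniform sample $V_1,\ldots,V_n$ from $\bS^{k-1}$ can
be coupled so that, for all outcomes and all $I\subseteq[n]$ with $\#I\le d-1$,
\[
\pos(U_i:i\in I)\text{ is a face of }\pos(U_1,\ldots,U_n)
\quad\Longleftrightarrow\quad
\pos(V_j:j\in I^c)=\R^k.
\]
\end{theorem}

\begin{proof}
Take independent Gaussian matrices $G_0\in\R^{d\times n}$ and
$H_0\in\R^{k\times n}$. Using Gram--Schmidt, choose $R\in O(n)$ as a measurable
function of them such that $\Row(H_0R)=\Row(G_0)^\perp$ a.s., where $\Row$
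denotes the row space. Let $O\in O(n)$ be Haar distributed and independent of
$(G_0,H_0)$, and put
\[
G:=G_0O,\qquad H:=H_0RO.
\]
Given $(G_0,H_0)$, each of $O$ and $RO$ is Haar distributed. So each is
independent of $(G_0,H_0)$, and $G$ and $H$ are both Gaussian. After discarding
a null set, we have $\Row(G)=\Ker(H)$, and the columns $a_i$ of $G$ are in
general position, as are the columns $b_i$ of $H$. Set $U_i:=a_i/\|a_i\|$ and
$V_i:=b_i/\|b_i\|$.

The faces of $\pos(a_1,\ldots,a_n)$ are the cones
$\pos(a_i:\langle u,a_i\rangle=0)$, where $u\in\R^d$ satisfies
$\langle u,a_i\rangle\ge0$ for all $i$. If $\#I\le d-1$, then $\pos(a_i:i\in I)$
contains no $a_j$ with $j\in I^c$. Hence it is a face if and only if some vector
$(\langle u,a_i\rangle)_{i\in[n]}$ of $\Row(G)$ is zero on $I$ and positive on
$I^c$. Since $\Row(G)=\Ker(H)$, this says that $(b_j)_{j\in I^c}$ is positively
dependent. Now apply Lemma~\ref{lem:dep}.
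\end{proof}

\section{The limit theorem for face counts}

\subsection{Statement of the theorem}
Put $Q_1:=\xi^2$, with $\xi$ standard normal. For $k\ge2$ put
\begin{equation}\label{eq:Q}
Q_k:=\sum_{r=1,3,5,\ldots}
\left(\frac{\Gamma(\frac k2)\Gamma(\frac r2)}{\pi\,\Gamma(\frac{r+k}2)}\right)^2
\chi^2_{d_{r,k}},
\qquad
d_{r,k}:=\binom{r+k-1}{r}-\binom{r+k-3}{r-2},
\end{equation}
where $d_{1,k}=k$, the summands are independent, and $\chi^2_j$ is chi-squared
with $j$ degrees of freedom, that is, $\operatorname{Gamma}(\frac j2,\frac12)$.
Let $\psi_1(x):=\sum_{j\ge0}(x+j)^{-2}$ be the trigamma function.

\begin{theorem}[Kabluchko's limit theorem]\label{theo:main}
Fix $k,q\in\N$ and let $c:=2^{1-k-q}\binom{k+q}{2}\binom{k+q-2}{k-1}$. The
a.s.\ positive random variable $Q_k$ satisfies
\begin{equation}\label{eq:moments}
\E Q_k=1,\qquad \Var Q_k=\frac4{\pi^2}\,\psi_1\Big(\frac k2\Big).
\end{equation}
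As $d\to\infty$,
\begin{gather}
d\left(\frac{f_{d-q}(\cW_{d+k,d})}{\binom{d+k}{d-q}}-p(k+q,k)\right)
\tow c\,(1-Q_k),\label{eq:limit}\\
\Var\left(\frac{f_{d-q}(\cW_{d+k,d})}{\binom{d+k}{d-q}}\right)
\sim\frac{c^2\Var Q_k}{d^2}
=\frac{\binom{k+q}{2}^2\binom{k+q-2}{k-1}^2\psi_1(\frac k2)}
{2^{2k+2q-4}\,\pi^2d^2}.\label{eq:variance}
\end{gather}
\end{theorem}

Throughout the proof, $d\ge q$, $n:=d+k$ and $m:=k+q$. Let $h(v_1,\ldots,v_m)$
equal $1$ if $v_1,\ldots,v_m\in\bS^{k-1}$ are positively dependent and $0$
otherwise. By general position, a face of dimension $d-q$ contains exactly
$d-q$ of the $U_i$ and is generated by them. Thus Theorem~\ref{theo:coupling}
and Lemma~\ref{lem:dep} give
\begin{equation}\label{eq:U}
\UU_n:=\frac{f_{d-q}(\cW_{n,d})}{\binom{n}{d-q}}
=\binom nm^{-1}\sum_{J\subseteq[n],\ \#J=m}h(V_J),
\qquad V_J:=(V_j)_{j\in J}.
\end{equation}
For $v,w\in\bS^{k-1}$, let $\theta(v,w)\in[0,\pi]$ be the angle between them and
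\[
K(v,w):=1-\frac2\pi\,\theta(v,w).
\]
Since $K(v,-w)=-K(v,w)$, we have
\begin{equation}\label{eq:centered}
\E K(v,V_1)=0\qquad\text{for every }v\in\bS^{k-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:main}: Rotating an arc}

\begin{lemma}[Two given vectors]\label{lem:arc}
With $\delta:=2^{1-m}\binom{m-2}{k-1}$, we have
\[
\E[h(V_1,\ldots,V_m)\mid V_1,V_2]=p(m,k)-\delta K(V_1,V_2)\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
By orthogonal invariance, $\E h(v,w,V_3,\ldots,V_m)$ is a function $g(\theta)$
of $\theta=\theta(v,w)$.

\smallskip\noindent
\emph{Step 1: $g$ is affine.}
For $k=1$ there is nothing to prove, as $\theta$ takes only two values. For
$k\ge2$ we may ignore the null event $\theta(V_1,V_2)=\pi$, so let
$0\le\theta<\pi$. Consider the great circle of points
$v_t:=(\cos t,\sin t,0,\ldots,0)$ and the random convex cone
\[
D:=\{-x_3V_3-\cdots-x_mV_m:\ x_3,\ldots,x_m>0\}.
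\]
By definition, $h(v_t,v_{t+\theta},V_3,\ldots,V_m)=1$ if and only if $D$ meets
the arc $A_t:=\{v_s:t<s<t+\theta\}$, which is to be read as $\{v_t\}$ when
$\theta=0$. Averaging over $t$, we get
\[
g(\theta)=\E\left[\frac1{2\pi}\int_0^{2\pi}
\mathbf 1\{D\cap A_t\ne\varnothing\}\dd t\right].
\]
If $0\in D$, then $D=\R^k$ by Lemma~\ref{lem:dep}, and the inner average is $1$.
If $0\notin D$, then by convexity $D$ either misses the circle or meets it in an
arc of some length $\beta\in[0,\pi]$. The inner average is then $0$ or
$(\beta+\theta)/(2\pi)$, respectively. For every realization of $D$ it is thus
affine in $\theta\in[0,\pi)$, and so is its expectation $g$.

\smallskip\noindent
\emph{Step 2: The coefficients.}
Write $g(\theta)=a-b\,(1-2\theta/\pi)$. Averaging over $V_1,V_2$ and
using~\eqref{eq:centered} gives $a=p(m,k)$. Repeating a vector does not affect
positive dependence, so $a-b=g(0)=p(m-1,k)$. By~\eqref{eq:wendel}, the
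difference $b=p(m,k)-p(m-1,k)$ is the probability that the $k$-th head occurs at
toss $m-1$. This probability is $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}: Reduction to pairs}
Define
\begin{equation}\label{eq:T}
T_n:=\frac1n\sum_{i,j=1}^nK(V_i,V_j)=1+\frac2n\sum_{1\le i<j\le n}K(V_i,V_j).
\end{equation}

\begin{proposition}[Mean square approximation]\label{prop:approx}
We have
\[
(n-1)\big(\UU_n-p(m,k)\big)=c\,(1-T_n)+\eps_n,
\qquad\text{where }\E\eps_n^2=O(1/n).
\]
\end{proposition}

\begin{proof}
For $J\subseteq[n]$ with $\#J=m$ put
\[
\rho_J:=h(V_J)-p(m,k)+\delta\sum_{i,j\in J,\ i<j}K(V_i,V_j),
\]
and let $\bar\rho$ be the average of $\rho_J$ over all such $J$. Each pair
$\{i,j\}$ lies in a fraction $\binom m2/\binom n2$ of these sets, and
$c=\binom m2\delta$. Therefore~\eqref{eq:U} and~\eqref{eq:T} give
\[
\bar\rho=\UU_n-p(m,k)+c\,\frac{T_n-1}{n-1},
\qquad\text{that is,}\qquad \eps_n=(n-1)\bar\rho.
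\]
By Lemma~\ref{lem:arc} and~\eqref{eq:centered}, $\rho_J$ has conditional mean
zero given any two (hence also fewer) of the vectors $V_j$, $j\in J$. So if
$\#(J\cap J')\le2$, then
$\E[\rho_J\mid V_{J'}]=\E[\rho_J\mid V_{J\cap J'}]=0$ and
$\E[\rho_J\rho_{J'}]=0$. For fixed $J$, the fraction of sets $J'$ containing
three elements of $J$ is at most $\binom m3(m/n)^3$. Since $|\rho_J|\le1+c$, we
obtain $\E\bar\rho^{\,2}\le(1+c)^2\binom m3(m/n)^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}: The weights}\label{subsec:weights}
For $k\ge2$, let $\cH_r$ consist of the restrictions to $\bS^{k-1}$ of the real
harmonic polynomials that are homogeneous of degree $r$. We use two facts; see
\cite[Chapter~1, in particular Theorem~1.2.9, and Theorem~2.2.2]{dai_xu}. For
$k=2$ they are statements about Fourier series.
\begin{itemize}
\item[(H1)] $L^2(\nu_k)$ is the orthogonal sum of $\cH_0,\cH_1,\ldots$, and
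$\dim\cH_r=d_{r,k}$ for $r\ge1$.
\item[(H2)] For each bounded Borel function $F$ on $[-1,1]$ and each $r$, there
is a number $\tau_r$ such that
$\int F(\langle v,u\rangle)Y(u)\,\nu_k(\mathrm du)=\tau_rY(v)$ for all
$Y\in\cH_r$ and $v\in\bS^{k-1}$.
\end{itemize}
Fact (H2) is the qualitative part of the Funk--Hecke theorem. Below,
$\xi_1,\xi_2,\ldots$ are independent standard normal variables.

\begin{lemma}[Expansion of $K$]\label{lem:expansion}
There are finitely or countably many orthonormal functions $Y_j\in L^2(\nu_k)$
of mean zero and numbers $\lambda_j>0$ such that
\begin{equation}\label{eq:expansion}
K(v,w)=\sum_j\lambda_jY_j(v)Y_j(w)\quad\text{for all }v,w\in\bS^{k-1},
\qquad
Q_k\eqdistr\sum_j\lambda_j\xi_j^2.
\end{equation}
\end{lemma}

\begin{proof}
For $k=1$ we have $K(v,w)=vw$, and one term suffices. Let $k\ge2$ and
$s_v(u):=\sign\langle v,u\rangle$. A uniform random hyperplane through the
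origin separates $v$ from $w$ with probability $\theta(v,w)/\pi$, so
$K(v,w)=\int s_vs_w\dd\nu_k$. Choose an orthonormal basis $(Y_{r,l})_l$ of each
$\cH_r$. By (H2) with $F=\sign$, the coefficient of $s_v$ along $Y_{r,l}$ is
$\tau_rY_{r,l}(v)$, and clearly $\tau_0=0$. Parseval's identity gives
\[
K(v,w)=\sum_{r\ge1}\tau_r^2\sum_{l=1}^{d_{r,k}}Y_{r,l}(v)Y_{r,l}(w).
\]
The functions appearing here have mean zero, being orthogonal to $\cH_0$.

To find $\tau_r$ for $r\ge1$, apply (H2) to
$Y(u)=\operatorname{Re}(u_1+\mathrm iu_2)^r$ at $v=(1,0,\ldots,0)$, where
$Y(v)=1$. A standard Gaussian vector $N\in\R^k$ has a uniform direction
independent of its length, and so has $(N_1,N_2)\in\R^2$. Using polar
coordinates once in $\R^k$ and once in $\R^2$, we get
\[
\tau_r\,\E\|N\|^r=\E[\sign(N_1)Y(N)]
=\E\|(N_1,N_2)\|^r\cdot\frac1{2\pi}\int_0^{2\pi}\sign(\cos t)\cos(rt)\dd t.
\]
The last factor equals $\frac2{\pi r}\sin\frac{\pi r}2$. Moreover,
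$\E\|N\|^r=2^{r/2}\Gamma(\frac{r+k}2)/\Gamma(\frac k2)$, which in dimension two
is $2^{r/2}\,\frac r2\,\Gamma(\frac r2)$. Hence
\[
\tau_r=\sin\Big(\frac{\pi r}2\Big)\,
\frac{\Gamma(\frac k2)\Gamma(\frac r2)}{\pi\,\Gamma(\frac{r+k}2)}.
\]
So $\tau_r^2$ vanishes for even $r$ and is the weight in~\eqref{eq:Q} for odd
$r$.
\end{proof}

\begin{lemma}[Second moment of $K$]\label{lem:second}
We have $\E K(V_1,V_2)^2=\frac2{\pi^2}\psi_1(\frac k2)$.
\end{lemma}

\begin{proof}
For $k=1$ both sides equal $1$. For $k\ge2$, the variable
$X:=\frac\pi2-\theta(V_1,V_2)=\frac\pi2K(V_1,V_2)$ has density proportional to
$\cos^{k-2}x$ on $[-\frac\pi2,\frac\pi2]$. Let $B_j$ and $C_j$ be the integrals
of $\cos^jx$ and $x^2\cos^jx$ over this interval, so that
$\sigma_k^2:=\E X^2=C_{k-2}/B_{k-2}$. Integrate the identity
$(\cos^kx)''=k(k-1)\cos^{k-2}x-k^2\cos^kx$ against $1$ and against $x^2$. As
$\cos^kx$ and its derivative vanish at the endpoints,
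\[
0=k(k-1)B_{k-2}-k^2B_k,\qquad 2B_k=k(k-1)C_{k-2}-k^2C_k.
\]
Dividing the second equation by $k^2B_k=k(k-1)B_{k-2}$ yields
$\sigma_k^2-\sigma_{k+2}^2=2/k^2$. Also
$\sigma_k^2\le\frac{\pi^2}4\E\sin^2X=\frac{\pi^2}4\E\langle V_1,V_2\rangle^2
=\frac{\pi^2}{4k}$, which tends to $0$ as $k\to\infty$. Telescoping gives
$\sigma_k^2=\sum_{j\ge0}2(k+2j)^{-2}=\frac12\psi_1(\frac k2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}: Passing to the limit}
Setting $w=v$ in~\eqref{eq:expansion} and integrating shows that
$\E Q_k=\sum_j\lambda_j=1$. In particular, the orthogonal series for $K$
converges in $L^2(\nu_k\otimes\nu_k)$, and
\[
\Var Q_k=2\sum_j\lambda_j^2=2\,\E K(V_1,V_2)^2.
\]
Together with Lemma~\ref{lem:second}, this proves~\eqref{eq:moments}.

By~\eqref{eq:expansion} again,
\[
T_n=\sum_j\lambda_jZ_{n,j}^2,
\qquad Z_{n,j}:=\frac1{\sqrt n}\sum_{i=1}^nY_j(V_i),
\qquad \E Z_{n,j}^2=1.
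\]
For each fixed $M$, the central limit theorem gives
$(Z_{n,j})_{j\le M}\tow(\xi_j)_{j\le M}$. Hence, for every bounded
$1$-Lipschitz function $\varphi$,
\[
\limsup_{n\to\infty}|\E\varphi(T_n)-\E\varphi(Q_k)|\le2\sum_{j>M}\lambda_j.
\]
Letting $M\to\infty$ shows that $T_n\tow Q_k$. Since $n-1\sim d$,
Proposition~\ref{prop:approx} yields~\eqref{eq:limit}.

Finally, the variables $K(V_i,V_j)$, $i<j$, are centered and uncorrelated
by~\eqref{eq:centered}, so
\[
\Var T_n=\frac4{n^2}\binom n2\E K(V_1,V_2)^2=\frac{n-1}{n}\Var Q_k.
\]
By Proposition~\ref{prop:approx}, the standard deviations of $(n-1)\UU_n$ and
$cT_n$ differ by $O(n^{-1/2})$. This gives~\eqref{eq:variance} and completes the
proof of Theorem~\ref{theo:main}.\qed

\begin{remark}[Joint convergence]
Neither the coupling nor $T_n$ depends on $q$. By
Proposition~\ref{prop:approx}, the convergence~\eqref{eq:limit} therefore holds
jointly for any finite set of codimensions $q$, with the same variable $Q_k$ in
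every coordinate.
\end{remark}

\begin{remark}[Wendel's formula from the same arc]
The proof of Lemma~\ref{lem:arc} uses~\eqref{eq:wendel} only to evaluate $b$,
and it can be made to prove~\eqref{eq:wendel} as well. Let $m>k\ge2$. As
$\theta\uparrow\pi$, the arc $A_0$ increases to an open half-circle. The cone
$D$ meets this half-circle if and only if the projections of
$v_{\pi/2},V_3,\ldots,V_m$ onto $v_0^\perp$ are positively dependent. Thus
$a+b=p(m-1,k-1)$, and consequently
\[
p(m,k)=\tfrac12\,p(m-1,k)+\tfrac12\,p(m-1,k-1).
\]
With the evident values $p(m,1)=1-2^{1-m}$, and $p(m,k)=0$ for $m\le k$, this
recursion gives~\eqref{eq:wendel}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ajne}
B.~Ajne, \emph{A simple test for uniformity of a circular distribution},
Biometrika \textbf{55} (1968), 343--354.

\bibitem{beran}
R.~J. Beran, \emph{Testing for uniformity on a compact homogeneous space},
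J. Appl. Probab. \textbf{5} (1968), 177--195.

\bibitem{cover_efron}
T.~M. Cover and B.~Efron, \emph{Geometrical probability and random points on a
hypersphere}, Ann. Math. Statist. \textbf{38} (1967), 213--220.

\bibitem{dai_xu}
F.~Dai and Y.~Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres
and Balls}, Springer, 2013.

\bibitem{donoho_tanner}
D.~L. Donoho and J.~Tanner, \emph{Counting the faces of randomly-projected
hypercubes and orthants, with applications}, Discrete Comput. Geom.
\textbf{43} (2010), 522--541.

\bibitem{frick_newman_pegden}
F.~Frick, A.~Newman and W.~Pegden, \emph{Youden's demon is Sylvester's
problem}, Mathematika \textbf{71} (2025).

\bibitem{gine}
E.~Gin\'e, \emph{Invariant tests for uniformity on compact Riemannian manifolds
based on Sobolev norms}, Ann. Statist. \textbf{3} (1975), 1243--1266.

\bibitem{hoeffding}
W.~Hoeffding, \emph{A class of statistics with asymptotically normal
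distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{hug_schneider}
D.~Hug and R.~Schneider, \emph{Random conical tessellations}, Discrete Comput.
Geom. \textbf{56} (2016), 395--426.

\bibitem{kabluchko}
Z.~Kabluchko, \emph{Random polyhedral cones I: Distributional results via Gale
duality}, preprint, 2026, arXiv:2602.08581.

\bibitem{matsuoka}
Y.~Matsuoka, \emph{An elementary proof of the formula
$\sum_{k=1}^\infty1/k^2=\pi^2/6$}, Amer. Math. Monthly \textbf{68} (1961),
485--487.

\bibitem{prentice}
M.~J. Prentice, \emph{On invariant tests of uniformity for directions and
orientations}, Ann. Statist. \textbf{6} (1978), 169--176.

\bibitem{rubin}
B.~Rubin, \emph{Inversion and characterization of the hemispherical transform},
J. Anal. Math. \textbf{77} (1999), 105--128.

\bibitem{schneider}
R.~Schneider, \emph{Random Gale diagrams and neighborly polytopes in high
dimensions}, Beitr. Algebra Geom. \textbf{62} (2021), 641--650.

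\bibitem{serfling}
R.~J. Serfling, \emph{Approximation Theorems of Mathematical Statistics},
Wiley, 1980.

\bibitem{shephard}
G.~C. Shephard, \emph{Diagrams for positive bases}, J. London Math. Soc. (2)
\textbf{4} (1971), 165--175.

\bibitem{wendel}
J.~G. Wendel, \emph{A problem in geometric probability}, Math. Scand.
\textbf{11} (1962), 109--111.

\end{thebibliography}

\end{document}
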